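\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\sw}{\mathsf w}
\newcommand{\eps}{\varepsilon}

\title{\textsc{On the Wiener Chaos Expansion of the Signature\\ for General Gaussian Covariances}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the Wiener chaos expansion of the signature of a Gaussian process without assuming that its covariance is differentiable, or that its components are identically distributed or independent. It suffices that the covariance of each component has finite two-dimensional $\rho$-variation for some $\rho<2$; for correlated components, the mean L\'evy area is the only further datum. This extends a theorem of Cass and Ferrucci and proves their conjecture on components with different laws. For independent components, a given word only requires $1/\rho_\alpha+1/\rho_\beta>1$ for its adjacent distinct letters, and for fractional Brownian motions with arbitrary Hurst parameters this is also necessary. For i.i.d.\ components with stationary increments we obtain the exact condition: the signatures of the mollified process converge in $L^2$ if and only if the variance function has a locally square-integrable derivative.
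\end{abstract}

\section*{Introduction}

The signature of a smooth path $Y\colon[0,T]\to\R^d$ is the family of iterated integrals
\[
\cS(Y)^w_{st}=\int_{s<u_1<\dots<u_n<t}\dd Y^{\gamma_1}_{u_1}\cdots\dd Y^{\gamma_n}_{u_n},
\]
indexed by words $w=\gamma_1\ldots\gamma_n$ in the letters $1,\dots,d$. For a Gaussian process $X$ one takes a limit along smooth approximations. The limit exists for fractional Brownian motion (fBm) with Hurst parameter $H>1/4$ \cite{CQ}. More generally, it exists when the components are independent and their covariances have finite two-dimensional $\rho$-variation with $\rho<2$ \cite{FVa}. Under a growth condition, its expectation determines its law \cite{CL}.

Explicit formulae have been available only for smaller classes. The expected signature was computed in \cite{Faw} for Brownian motion, in \cite{BC} for fBm with $H>1/2$, and in \cite{BPQ} for Volterra processes with regular kernels. The most general result we know of is due to Cass and Ferrucci \cite{CF}, who express every Wiener chaos projection of the signature as a sum over partial pairings. They assume that the components are i.i.d., that their covariance $R$ is $C^2$ off the diagonal and $C^1$ along it, and, among other conditions, that
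\begin{equation}\label{eq:CF}
|\partial_{12}R(u,v)|\le C(v-u)^{2H-2},\qquad
\Big|\tfrac12\tfrac{\dd}{\dd v}R(v,v)-\partial_2R(u,v)\Big|\le C(v-u)^{2H-1}
\end{equation}
for $u<v$ and some $H>1/4$. They conjecture that identical distribution is unnecessary, and they point out the difficulty of defining their integrals without derivatives. They also leave open the Riemann--Liouville process and the behaviour of the words $\alpha_1\alpha_1\ldots\alpha_k\alpha_k$ for $H\le1/4$. Other work on Gaussian expected signatures concerns continuation in $H$ \cite{Urs}, deterministic augmentations \cite{HP} and discretisation errors \cite{Hub}.

We remove smoothness, identical distribution and independence, and answer these questions. The idea can be seen on the word $1221$. For a smooth process with independent components, Wick's formula and the symmetry between the two middle variables give
\begin{equation}\label{eq:1221}
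\E\cS(X)^{1221}_{st}=\frac12\int_{[s,t]^4}\one_{u_1<u_2<u_4}\one_{u_1<u_3<u_4}\,R^{11}(\dd u_1,\dd u_4)R^{22}(\dd u_2,\dd u_3).
\end{equation}
Here each of the four inequalities compares arguments of two \emph{different} covariances. We prove that every integral with this property, whatever the number of variables and the pattern of inequalities, is bounded by the product of the variation norms of the covariances (Proposition~\ref{prop:young}). It therefore exists as a limit of Riemann sums. For independent components, all the integrals in the chaos expansion can be put in this form. For correlated components, an inequality between the two arguments of one covariance can be absorbed into that covariance once the mean L\'evy area is given.

Proposition~\ref{prop:young} extends Towghi's two-dimensional Young inequality \cite{Tow}, on which the Gaussian theory of \cite{FVa} rests; iterated forms of that inequality appear in \cite{FR}. Our proof combines binary expansions with Finner's version of H\"older's inequality \cite{Fin}. The condition $1/\rho_\alpha+1/\rho_\beta>1$ is known to suffice for the L\'evy area \cite{FVa,FU}. Replacing repeated letters by powers of an increment, as in \eqref{eq:1221}, is also the basis of the formulae in \cite{HP}.

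Section~\ref{sec:back} fixes notation. Section~\ref{sec:main} states the expansion (Theorem~\ref{thm:main}) and two necessary and sufficient conditions (Theorems~\ref{thm:fbm} and~\ref{thm:stat}), and gives examples. Section~\ref{sec:proof} contains the proofs, after which we list what remains open. Appendix~\ref{app} shows that under \eqref{eq:CF} our integrals are those of \cite{CF}.

\section{Background on Gaussian processes and two-parameter variation}\label{sec:back}

Let $X$ be a continuous centred Gaussian process in $\R^d$ on $[0,T]$, with $X_0=0$ and covariance $R^{\alpha\beta}(u,v)=\E[X^\alpha_uX^\beta_v]$. We write $X_{st}=X_t-X_s$ and $[n]=\{1,\dots,n\}$. An interval $I$ has endpoints $I^-\le I^+$, and $I<J$ means $I^+\le J^-$. The point mass at $x$ is $\delta_x$.

Let $\cH$ be the Hilbert space generated by the indicators $\one^\gamma_{[0,t)}$, with $\langle\one^\alpha_{[0,u)},\one^\beta_{[0,v)}\rangle=R^{\alpha\beta}(u,v)$. Let $\delta^m\colon\cH^{\otimes m}\to L^2$ be the multiple Wiener integral, so that $\|\delta^mf\|_{L^2}^2=m!\|\mathrm{Sym}f\|^2$, and let $\sw^m$ be the projection onto the $m$-th chaos. As in \cite{CF}, $\cP^n_m$ is the set of collections $P$ of disjoint pairs in $[n]$ whose set $\overline P$ of unpaired elements has size $m$. Wick's product formula \cite[Ch.~3]{Jan} reads
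\begin{equation}\label{eq:wick}
\sw^m\prod_{i=1}^n\delta^1h_i=\sum_{P\in\cP^n_m}\prod_{\{i,j\}\in P}\langle h_i,h_j\rangle\;\delta^m\bigotimes_{k\in\overline P}h_k .
\end{equation}

\begin{defn}[Functions as Wiener integrands]\label{def:rep}
Fix letters $\gamma_1,\dots,\gamma_m$. A function $f\colon[s,t]^m\to\R$ \emph{represents} $\phi\in\cH^{\otimes m}$ if
\[
f_\pi=\sum_{I_1,\dots,I_m\in\pi}f(I_1^-,\dots,I_m^-)\,\one^{\gamma_1}_{I_1}\otimes\dots\otimes\one^{\gamma_m}_{I_m}\longrightarrow\phi
\]
as the mesh $|\pi|$ of the partition $\pi$ of $[s,t]$ tends to $0$. We then write $\delta^mf=\delta^m\phi$.
\end{defn}

If $f$ is bounded and a.e.\ continuous, this implies that $f$ represents $\phi$ in the sense of \cite{CF}.

We identify a function $F$ on $[0,T]^2$ with its rectangular increments $F(I\times J)$. It is extended to all rectangles of $\R^2$ by intersecting them with $[0,T]^2$, and the restriction $F|_{K\times K'}$ is defined in the same way. A finite signed measure is likewise a function of rectangles, with sides of the form $(a,b]$. In both cases put, for $\rho\ge1$,
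\[
\|F\|_\infty=\sup_{I,J}|F(I\times J)|,\qquad
V_\rho(F)=\sup_{\pi,\pi'}\Big(\sum_{I\in\pi,\,J\in\pi'}|F(I\times J)|^\rho\Big)^{1/\rho}.
\]
The seminorm $V_\rho$ does not increase under restriction, or under composition with a nondecreasing map in each variable. For $q>\rho$,
\begin{equation}\label{eq:interp}
V_q(F)\le\|F\|_\infty^{1-\rho/q}\,V_\rho(F)^{\rho/q}.
\end{equation}
Let $\eta_F(I)=\sup_J\max(|F(I\times J)|,|F(J\times I)|)$. The first part of the next lemma also follows from \cite{FVc}.

\begin{lem}[Change of time]\label{lem:clock}
Let $q>\rho$.
\begin{itemize}
\item[(a)] For non-overlapping intervals $I_k$, $\sum_k\eta_F(I_k)^q\le C_{\rho,q}V_\rho(F)^q$.
\item[(b)] If $F_1,\dots,F_N$ are continuous and $V_\rho(F_e)\le1$, there is an increasing homeomorphism $\tau\colon[0,T]\to[0,1]$ with $\eta_{F_e}(I)\le C_{\rho,q,N}|\tau(I)|^{1/q}$ for all $e$ and $I$.
\end{itemize}
\end{lem}

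\begin{proof}
(a) Take any intervals $J_k$, and label so that $a_k=|F(I_k\times J_k)|$ is nonincreasing. Fix $k$, and let $r$ be minimal with $2^r\ge2k$. Take a partition into $2^r$ cells which contains the endpoints of $J_1,\dots,J_k$, and group its cells dyadically into $r+1$ nested partitions. Each $J_j$, $j\le k$, is a union of at most $2r+2$ of the resulting blocks. So one block $B_j$ has $|F(I_j\times B_j)|\ge a_k/(2r+2)$. Summing over $j$ gives $k(a_k/(2r+2))^\rho\le(r+1)V_\rho(F)^\rho$. Hence $a_k\le Ck^{-1/\rho}\log^2(k+1)V_\rho(F)$, which is $q$-summable. The other variable is treated identically.

(b) The number $\eta_{F_e}(I)$ is the supremum norm of the increment over $I$ of the continuous path $t\mapsto(F_e([0,t]\times\cdot),F_e(\cdot\times[0,t]))$. By (a) this path has bounded $q$-variation. The $q$-th power $\omega_e(s,t)$ of its $q$-variation on $[s,t]$ is continuous and superadditive \cite[Prop.~5.8]{FVb}. Take $\tau(t)$ proportional to $t/T+\sum_e\omega_e(0,t)$.
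\end{proof}

By \emph{approximations} $X^\ell$ of $X$ we mean either piecewise linear interpolations with vanishing mesh, or convolutions with smooth probability densities whose supports shrink to $0$ (with $X$ extended by constants). In both cases
\begin{equation}\label{eq:avg}
X^\ell_t=\int_0^1X_{\phi^r_\ell(t)}\,\dd r,
\end{equation}
with nondecreasing maps $\phi^r_\ell$ that tend uniformly to the identity. For interpolation, $\phi^r_\ell$ sends the part of a cell $I$ to the left of $I^-+r|I|$ to $I^-$, and the rest to $I^+$. For convolution it is a truncated translation. Consequently the covariance $R^\ell$ of $X^\ell$ tends uniformly to $R$, and $V_\rho(R^\ell)\le V_\rho(R)$ entrywise. Define $\dot x^{\ell,\gamma}_u\in\cH$ by $\dot X^{\ell,\gamma}_u=\delta^1\dot x^{\ell,\gamma}_u$.

\section{The main results and their consequences}\label{sec:main}

Let $P\in\cP^n_m$, and let $G\subset[n]^2$ be a set of \emph{constraints}. For compactly supported finite signed measures $\mu=(\mu_e)_{e\in P}$ on $\R^2$, and $v=(v_k)_{k\in\overline P}$, put
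\[
\cI_{G,P}(\mu;v)=\int\prod_{(i,j)\in G}\one_{u_i<u_j}\prod_{e=\{i<j\}\in P}\mu_e(\dd u_i,\dd u_j),\qquad u_k=v_k\ \text{ for }k\in\overline P.
\]

\begin{defn}[Riemann--Stieltjes integrals]\label{def:int}
For continuous functions $F=(F_e)_{e\in P}$ on $[0,T]^2$ and $v\in[s,t]^m$, let
\[
\cI_{G,P}(F;v)_{st}=\lim_{|\pi|\to0}\cI_{G,P}(F^\pi;v),\qquad F_e^\pi=\sum_{I,J\in\pi}F_e(I\times J)\,\delta_{(I^-,J^-)},
\]
where $\pi$ runs over the partitions of $[s,t]$, provided that the limit exists.
\end{defn}

We use two sets of constraints. The first is for independent components. Split the positions of $w=\gamma_1\ldots\gamma_n$ into maximal runs $B_1,\dots,B_r$ of equal letters. Put $w!=|B_1|!\cdots|B_r|!$ and $G_w=\bigcup_{a<r}B_a\times B_{a+1}$, and define
\begin{equation}\label{eq:ker1}
P^w_{st}(v)=\frac1{w!}\,\cI_{G_w,P}\big((R^{\gamma_i\gamma_j})_{\{i<j\}\in P};v\big)_{st}.
\end{equation}
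This vanishes unless $P$ pairs only equal letters. The second set requires the following datum.

\begin{defn}[Mean second level]
A \emph{mean second level} for $X$ is a continuous map $A\colon\{s\le t\}\to\R^{d\times d}$ such that
\begin{equation}\label{eq:chen}
A_{st}=A_{su}+A_{ut}+R([s,u]\times[u,t])\qquad(s\le u\le t),
\end{equation}
$A_{st}+A_{st}^\top=R([s,t]^2)$, and $\|A\|_q=\sup_\pi(\sum_{I\in\pi}|A_I|^q)^{1/q}$ is finite for some $q<2$.
\end{defn}

Only the antisymmetric part of $A$, the mean L\'evy area, can be chosen. Put $\Lambda(u,v)=-A_{uv}\one_{u\le v}$. By \eqref{eq:chen},
\begin{equation}\label{eq:Lambda}
\Lambda(I\times J)=R(I\times J)\ \text{ if }I<J,\qquad\Lambda(I\times I)=A_I,\qquad\Lambda(I\times J)=0\ \text{ if }J<I.
\end{equation}
With $G_P=\{(i,i+1):i<n,\ \{i,i+1\}\notin P\}$, define
\begin{equation}\label{eq:ker2}
P^{w,A}_{st}(v)=\cI_{G_P,P}\big((\Lambda^{\gamma_i\gamma_j})_{\{i<j\}\in P};v\big)_{st}.
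\end{equation}
Both kernels are regarded as Wiener integrands with the letters $(\gamma_k)_{k\in\overline P}$.

\begin{thm}[Wiener chaos expansion of the signature]\label{thm:main}
Let $0\le s<t\le T$, and let $X^\ell$ be any approximations of $X$.
\begin{itemize}
\item[(i)] Suppose that the components are independent and $V_{\rho_\alpha}(R^{\alpha\alpha})<\infty$, with $1\le\rho_\alpha<\infty$. Let $w=\gamma_1\ldots\gamma_n$ satisfy
\begin{equation}\label{eq:cond}
\frac1{\rho_{\gamma_i}}+\frac1{\rho_{\gamma_{i+1}}}>1\qquad\text{whenever }\gamma_i\ne\gamma_{i+1}.
\end{equation}
Then the kernels \eqref{eq:ker1} exist and represent elements of $\cH^{\otimes m}$, and $\cS(X^\ell)^w_{st}$ converges in $L^2$ to the random variable $\cS(X)^w_{st}$ given by
\begin{equation}\label{eq:main1}
\sw^m\cS(X)^w_{st}=\sum_{P\in\cP^n_m}\delta^mP^w_{st}.
\end{equation}
\item[(ii)] Let the components be arbitrarily correlated, and suppose that $V_\rho(R^{\alpha\alpha})<\infty$ for all $\alpha$ and some $\rho<2$. Then mean second levels exist. For each of them, the kernels \eqref{eq:ker2} exist and represent elements of $\cH^{\otimes m}$. Moreover $X$ lifts, for some $p<4$, to a geometric $p$-rough path $\mathbf X^A$ whose second level has mean $A$, and for every word
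\begin{equation}\label{eq:main2}
\sw^m\cS(\mathbf X^A)^w_{st}=\sum_{P\in\cP^n_m}\delta^mP^{w,A}_{st}.
\end{equation}
\item[(iii)] In the setting of (ii), let $A^\ell$ be the mean of the second level of $\cS(X^\ell)$. If $A^\ell\to A$ uniformly and $\sup_\ell\|A^\ell\|_q<\infty$ for some $q<2$, then $\cS(X^\ell)^w_{st}\to\cS(\mathbf X^A)^w_{st}$ in $L^2$ for every word. This holds with $A_{st}=\frac12R([s,t]^2)$ whenever $R^{\alpha\beta}=R^{\beta\alpha}$ for all $\alpha,\beta$, and in particular for independent components.
\end{itemize}
\end{thm}

Condition \eqref{eq:cond} allows one component to be arbitrarily rough. The hypothesis in (ii) is that of \cite{FVa} with independence deleted. In (iii), convergence of $A^\ell$ is plainly necessary. By Jensen's inequality, the bound on $\|A^\ell\|_q$ is necessary for the second levels to be bounded in $q$-variation in $L^1$.

\begin{cor}[Expected signature]
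In case (i), $\E\cS(X)^w_{st}=\sum_{P\in\cP^n_0}P^w_{st}$. In case (ii),
\[
\E\cS(\mathbf X^A)^w_{st}=\sum_{P\in\cP^n_0}\lim_{|\pi|\to0}\sum_{I_1,\dots,I_n\in\pi}\ \prod_{\{i<j\}\in P}\Lambda^{\gamma_i\gamma_j}(I_i\times I_j).
\]
The inner sum is over increasing sequences of cells, in which $I_i=I_{i+1}$ is allowed only if $\{i,i+1\}\in P$, and the factors are given by \eqref{eq:Lambda}.
\end{cor}

\begin{cor}[The conjecture of Cass and Ferrucci]\label{cor:conj}
Let the components be independent. Suppose that each $R^{\alpha\alpha}$ is $C^2$ on $\{0<u<v<T\}$, that $v\mapsto R^{\alpha\alpha}(v,v)$ is $C^1$ on $(0,T)$, and that \eqref{eq:CF} holds with some $H_\alpha>1/4$. Then the expansion of \cite{CF} holds, with the same absolutely convergent Lebesgue integrals.
\end{cor}

For fBm, condition \eqref{eq:cond} is exact for each individual word.

\begin{thm}[All Hurst parameters]\label{thm:fbm}
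Let the components be independent fBms with Hurst parameters $H_1,\dots,H_d\in(0,1)$. Let $X^\ell$ be piecewise linear interpolations with vanishing mesh, and let $s<t$. If $H_{\gamma_i}+H_{\gamma_{i+1}}>1/2$ whenever $\gamma_i\ne\gamma_{i+1}$, then $\cS(X^\ell)^w_{st}$ converges in $L^2$ and \eqref{eq:main1} holds. Otherwise $|\cS(X^\ell)^w_{st}|\to\infty$ in probability.
\end{thm}

Divergence of the L\'evy area for a common $H\le1/4$ goes back to \cite{CQ}. The theorem shows that in this range every word containing two different letters diverges. This includes the words $\alpha_1\alpha_1\ldots\alpha_k\alpha_k$, $k\ge2$, asked about in \cite{CF}.

For stationary increments one can go beyond the scale of $\rho$-variation. In the next theorem, $X$ is indexed by $\R$ and $X^\eps=X*\varphi_\eps$, where $\varphi_\eps=\eps^{-1}\varphi(\cdot/\eps)$ and $\varphi$ is a smooth, even, compactly supported probability density. We also replace the discretisations in Definitions~\ref{def:rep} and~\ref{def:int} by mollifications. Thus $P^w_{st}(v)$ is the limit of the kernels \eqref{eq:ker1} of $X^\eps$, and $f$ represents the limit of $\int f(v)\bigotimes_k\dot x^{\eps,\gamma_k}_{v_k}\,\dd v$.

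\begin{thm}[Stationary increments]\label{thm:stat}
Let the components be independent with stationary increments, and put $\sigma_\alpha^2(h)=\E(X^\alpha_h)^2$.
\begin{itemize}
\item[(i)] If every $\sigma^2_\alpha$ belongs to $W^{1,2}_{\rm loc}(\R)$, then $\cS(X^\eps)^w_{st}$ converges in $L^2$ for all $w$ and $s<t$, and \eqref{eq:main1} holds. Each $P^w_{st}(v)$ is a finite linear combination of absolutely convergent integrals, in $(n-m)/2$ variables, of products of the functions $(\sigma_\alpha^2)'$.
\item[(ii)] If two components $\alpha\ne\beta$ have the same law and $\liminf_{\eps\to0}\|\cS(X^\eps)^{\alpha\beta}_{0T}\|_{L^2}<\infty$ for some $T>0$, then $\sigma_\alpha^2\in W^{1,2}_{\rm loc}(\R)$.
\end{itemize}
In particular, for $d\ge2$ i.i.d.\ components, the signatures of $X^\eps$ converge in $L^2$ if and only if $\sigma^2\in W^{1,2}_{\rm loc}(\R)$.
\end{thm}

\begin{expl}[Two Hurst parameters]
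For independent fBms, the Riemann sums for \eqref{eq:1221} on $[0,1]$ are $\frac12\sum_{I<J}R^{11}(I\times J)(J^--I^+)^{2H_2}$. If $H_1+H_2>1/2$, dominated convergence gives
\[
\E\cS(X)^{1221}_{01}=\frac{H_1(2H_1-1)}{4(H_1+H_2)(2H_1+2H_2-1)}.
\]
For $H_1=H_2=H$ this is the value $\frac{2H-1}{8(4H-1)}$ obtained in \cite{BC,CF}.
\end{expl}

\begin{expl}[Riemann--Liouville processes]\label{ex:RL}
Let $Z_t=\int_0^t(t-r)^{H-1/2}\dd W_r$ and $Y_t=\int_0^\infty((t+r)^{H-1/2}-r^{H-1/2})\dd W'_r$, with independent Brownian motions $W,W'$. Then $Z+Y$ is a multiple of fBm \cite{MVN}. The covariance of $Y$ has the nonnegative density
\[
(H-\tfrac12)^2\int_0^\infty(u+r)^{H-3/2}(v+r)^{H-3/2}\,\dd r,
\]
with total mass $\E Y_T^2$, so it has finite $1$-variation. The covariance of $Z$ therefore has finite $\rho$-variation for $\rho=\max(1,1/(2H))$, like that of fBm, and Theorem~\ref{thm:main} applies for all $H>1/4$. For $H<1/2$ the density above tends to infinity as $u\downarrow0$ with $v$ fixed. So \eqref{eq:CF} fails, and the theorem of \cite{CF} does not apply.
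\end{expl}

\begin{expl}[A correlated pair]
Take $X=(Z,W)$ from Example~\ref{ex:RL}, with $1/4<H<1/2$. For interpolation along $\pi_\ell$ we have $A^{\ell,12}_{0T}=\sum_{I\in\pi_\ell}|I|^{H+1/2}/(2H+1)\to\infty$. This divergence is familiar from rough volatility \cite{BFGMS}. Nevertheless $R^{12}(I\times J)=0$ for $I<J$, so there is a mean second level with $A^{12}=0$, and \eqref{eq:main2} expands the signature of the corresponding lift.
\end{expl}

\begin{expl}[The critical exponent]
Let $\sigma^2(h)=|h|^{1/2}\,|\log|h||^{-a}$ near $0$, continued as an even function which is concave and nondecreasing on $[0,\infty)$. It is a mixture of the functions $|h|$ and $\min(|h|,c)$, and so it is the variance function of a process with stationary increments. Its covariance has infinite $\rho$-variation for every $\rho<2$. By Theorem~\ref{thm:stat}, the signature of $d\ge2$ independent copies exists exactly when $a>1/2$.
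\end{expl}

\section{Proofs of the main results}\label{sec:proof}

The \emph{blocks} of $P$ are its pairs and the singletons of $\overline P$. Given an exponent $\rho_b\ge1$ for each block $b$, we call $(G,P)$ \emph{admissible} if every $(i,j)\in G$ joins two different blocks $b,b'$ with $1/\rho_b+1/\rho_{b'}>1$. Admissibility is preserved by a small increase of the exponents. We begin with the deterministic estimate behind Theorem~\ref{thm:main}.

\begin{prop}[Multilinear Young inequality]\label{prop:young}
Let $P\in\cP^n_0$, and let $(G,P)$ be admissible. For all compactly supported finite signed measures $\mu_e$,
\[
|\cI_{G,P}(\mu)|\le C\prod_{e\in P}V_{\rho_e}(\mu_e),
\]
where $C$ depends only on $n$ and the exponents.
\end{prop}

\begin{proof}
We first reduce to measures with bounded densities. If $G$ contains a directed cycle, the integrand vanishes. Otherwise choose integers $c_i$ with $c_i<c_j$ for $(i,j)\in G$. Replace $u_i$ by $u_i-\eps(c_i+U_i)$, with $U_i$ independent and uniform on $[0,1]$, and average over the $U_i$. As $\eps\downarrow0$, each new indicator tends a.s.\ to $\one_{u_i<u_j}$, also when $u_i=u_j$. So the integrals converge. The new measures have bounded densities, and they are averages of translates of the $\mu_e$, so their variations are no larger.

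We may thus assume that the $\mu_e$ have continuous distribution functions, are supported in $(0,1)^2$, and satisfy $V_{\rho_e}(\mu_e)=1$. Push all variables forward by the map $\tau$ of Lemma~\ref{lem:clock}(b), with $\rho=\max_e\rho_e$ and $q=\rho+1$. This changes neither the integral nor the variations. Choose $p_e>\rho_e$ preserving admissibility, and let $\cD_k$ be the set of dyadic intervals of length $2^{-k}$ in $[0,1)$. We now have $|\mu_e(I\times J)|\le C\min(|I|,|J|)^{1/q}$. Hence, for some $\kappa>0$,
\begin{equation}\label{eq:decay}
\Big(\sum_{I\in\cD_k,\,J\in\cD_l}|\mu_e(I\times J)|^{p_e}\Big)^{1/p_e}\le C2^{-\kappa\max(k,l)}.
\end{equation}

For $u,u'\in[0,1)$, we have $u<u'$ exactly when, for some (necessarily unique) $\lambda\ge1$, their binary digits agree before position $\lambda$ and are $0$ and $1$ respectively at position $\lambda$. The region of integration is therefore a disjoint union of sets $E_\lambda$, indexed by $\lambda=(\lambda_c)_{c\in G}$. Fix $\lambda$ with $E_\lambda\ne\varnothing$. Let $L_i$ be the largest $\lambda_c$ among the constraints $c$ involving $i$, with $L_i=0$ if there are none.

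The set $E_\lambda$ is defined by conditions on the first $L_i$ digits of each $u_i$. Some of these digits are prescribed, and some are required to be equal. Group them into classes according to these equalities, and let $Z$ be the set of classes containing no prescribed digit. Then $E_\lambda$ is a disjoint union of boxes $\prod_iJ_i(x)$, with $J_i(x)\in\cD_{L_i}$, indexed by $x\in\{0,1\}^Z$.

For $e=\{i<j\}$, let $Z_e\subset Z$ consist of the classes containing a digit of $u_i$ or $u_j$. The rectangle $J_i(x)\times J_j(x)$ depends only on $x|_{Z_e}$, and it determines $x|_{Z_e}$. So $f_e(x|_{Z_e})=|\mu_e(J_i(x)\times J_j(x))|$ has $\ell^{p_e}$ norm at most $C2^{-\kappa\max(L_i,L_j)}$, by \eqref{eq:decay}.

The key point is that every class $z\in Z$ is shared by two pairs. Suppose that $z$ contains the $r$-th digit of $u_i$, and take a constraint $c$ involving $i$ with $\lambda_c=L_i$. This digit is not prescribed, so $r<\lambda_c$. Hence $z$ also contains the $r$-th digit of the other variable of $c$. By admissibility,
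\[
\sum_{e:\,z\in Z_e}1/p_e\ge1\qquad\text{for every }z\in Z.
\]
Under this condition Finner's inequality \cite{Fin} gives
\[
\sum_{x\in\{0,1\}^Z}\prod_ef_e(x|_{Z_e})\le\prod_e\|f_e\|_{\ell^{p_e}}.
\]
(To see this, sum over one coordinate using H\"older's inequality for counting measure. This replaces each $f_e$ involving that coordinate by its $\ell^{p_e}$ norm in it. Then induct on $|Z|$.) Thus $|(\bigotimes_e\mu_e)(E_\lambda)|\le C2^{-\kappa\max_c\lambda_c}$, which is summable over $\lambda$.
\end{proof}

Say that measures $\mu^\ell_e$ \emph{approximate} $F_e$ if $\sup_\ell V_{\rho_e}(\mu^\ell_e)<\infty$ and $\|\mu_e^\ell-F_e\|_\infty\to0$. If $F_e$ is continuous and $V_{\rho_e}(F_e)<\infty$, then $F_e^\pi$ approximates $F_e|_{[s,t]^2}$ and has no larger variation, since it is a composition of $F_e$ with nondecreasing step maps.

\begin{cor}\label{cor:limit}
In Proposition~\ref{prop:young}, if $\mu^\ell_e$ approximates $F_e$ for every $e$, then $\cI_{G,P}(\mu^\ell)$ converges to a limit which depends only on $F$.
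\end{cor}

\begin{proof}
By \eqref{eq:interp}, each sequence $\mu_e^\ell$ is Cauchy in $V_{p_e}$ for $p_e>\rho_e$. Choose the $p_e$ admissible, and use multilinearity and Proposition~\ref{prop:young}. Interlacing two approximating sequences shows that their limits agree.
\end{proof}

We now allow unpaired variables.

\begin{prop}[Convergence of kernels]\label{prop:ker}
Let $P\in\cP^n_m$, and let $(G,P)$ be admissible. Let $F_e$ be continuous with $V_{\rho_e}(F_e)<\infty$ for $e\in P$, and let $V_{\rho_k}(R^{\gamma_k\gamma_k})<\infty$ for $k\in\overline P$. Let $\mu_e^\ell$ approximate $F_e|_{[s,t]^2}$.
\begin{itemize}
\item[(a)] The limit $f(v)=\cI_{G,P}(F;v)_{st}$ exists and equals $\lim_\ell\cI_{G,P}(\mu^\ell;v)$. The function $f$ is bounded, and it is continuous at points with distinct coordinates.
\item[(b)] The function $f$ represents some $\phi\in\cH^{\otimes m}$, and $\int_{[s,t]^m}\cI_{G,P}(\mu^\ell;v)\bigotimes_{k\in\overline P}\dot x^{\ell,\gamma_k}_{v_k}\,\dd v\to\phi$.
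\item[(c)] $\|\phi\|^2\le C\prod_{e\in P}V_{\rho_e}(F_e|_{[s,t]^2})^2\prod_{k\in\overline P}V_{\rho_k}(R^{\gamma_k\gamma_k}|_{[s,t]^2})$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The constraints between unpaired variables give a factor $0$ or $1$, which is locally constant off the diagonals. Those between a paired and an unpaired variable confine each paired variable $u_i$ to an interval $K_i(v)$, whose endpoints are continuous in $v$. The restriction of $\mu_e^\ell$ to $K_i(v)\times K_j(v)$ approximates the corresponding restriction of $F_e|_{[s,t]^2}$; the type of the endpoints is immaterial because $F_e$ is continuous. Apply Corollary~\ref{cor:limit} to the remaining constraints. The inequality of Proposition~\ref{prop:young} passes to the limit. It gives boundedness and, together with \eqref{eq:interp}, continuity.

(b) Consider $\cH$-valued measures $\nu_k$ of either of the forms
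\[
\one_{[s,t]}(u)\,\dot x^{\ell,\gamma_k}_u\,\dd u\qquad\text{or}\qquad\sum_{I\in\pi}\one_I^{\gamma_k}\delta_{I^-},
\]
and put $\cK(\mu,\nu)=\int\cI_{G,P}(\mu;v)\bigotimes_k\nu_k(\dd v_k)$. Take a second copy $\{1',\dots,n'\}$ of $[n]$. Let $\widehat G$ consist of both copies of $G$, and let $\widehat P$ consist of both copies of $P$ and the pairs $\{k,k'\}$, $k\in\overline P$. Giving $\{k,k'\}$ the exponent $\rho_k$ makes $(\widehat G,\widehat P)$ admissible, and
\begin{equation}\label{eq:double}
\langle\cK(\mu,\nu),\cK(\mu',\nu')\rangle=\cI_{\widehat G,\widehat P}\big(\mu,\mu',(\langle\nu_k,\nu'_k\rangle)_{k\in\overline P}\big).
\end{equation}
For either form, $\nu_k((a,b])$ is an average of the vectors $\one^{\gamma_k}_{[\psi(a),\psi(b))}$ over nondecreasing maps $\psi$ which are uniformly close to the projection onto $[s,t]$; see \eqref{eq:avg}. So the scalar measures $\langle\nu_k,\nu_k'\rangle$ approximate $R^{\gamma_k\gamma_k}|_{[s,t]^2}$.

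By Corollary~\ref{cor:limit}, the inner products \eqref{eq:double} converge to a single number as all four approximations are refined, in any manner. Hence $\cK(\mu,\nu)$ converges to a limit $\phi$ which is common to all choices. Take $\nu$ of the second form and refine $\mu$ first. By (a), $\cK(\mu^\ell,\nu)\to f_\pi$ for fixed $\pi$, and therefore $f_\pi\to\phi$.

(c) Apply Proposition~\ref{prop:young} to \eqref{eq:double}, with $\mu=\mu'=F^\pi$ and $\nu=\nu'$ of the second form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Up to a null set, the region of $[s,t]^n$ cut out by $G_w$ is the disjoint union of the $w!$ images of the simplex under permutations within runs. The product $\prod_i\dot X^{\ell,\gamma_i}_{u_i}$ is invariant under these permutations. So \eqref{eq:wick} gives
\begin{equation}\label{eq:approx}
\sw^m\cS(X^\ell)^w_{st}=\frac1{w!}\sum_{P\in\cP^n_m}\delta^m\int_{[s,t]^m}\cI_{G_w,P}(\mu^\ell;v)\bigotimes_{k\in\overline P}\dot x^{\ell,\gamma_k}_{v_k}\,\dd v,
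\end{equation}
where $\mu^\ell_{\{i<j\}}=R^{\ell,\gamma_i\gamma_j}|_{[s,t]^2}$. Only those $P$ which pair equal letters contribute. For such $P$, give each block the exponent of its letter. A constraint of $G_w$ joins the two different letters of adjacent runs, so $(G_w,P)$ is admissible by \eqref{eq:cond}. Proposition~\ref{prop:ker} concludes the proof.
\end{proof}

The correlated case needs three lemmas. The first shows that no hypothesis on cross-covariances is required.

\begin{lem}\label{lem:cross}
If $V_\rho(R^{\alpha\alpha})<\infty$ for all $\alpha$, with $\rho<2$, then $V_{\rho'}(R^{\alpha\beta})<\infty$ for all $\alpha,\beta$ and some $\rho'<2$.
\end{lem}

\begin{proof}
Take $\tau$ from Lemma~\ref{lem:clock}(b) for the $R^{\alpha\alpha}$, with $q=2$. For a partition $\pi$, let $\pi_k$ be the set of its cells with $2^{-k-1}<|\tau(I)|\le2^{-k}$; there are at most $2^{k+1}$ of them. Then $Q=\sum_{I\in\pi_k}\one_I^\alpha\otimes\one^\alpha_I$ satisfies
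\[
\|Q\|^2=\sum_{I,I'\in\pi_k}R^{\alpha\alpha}(I\times I')^2\le C2^{-k(2-\rho)/2}.
\]
Define $Q'$ in the same way from $\beta$ and the cells $\pi'_l$ of a second partition. The sum of $R^{\alpha\beta}(I\times J)^2$ over $\pi_k\times\pi_l'$ equals $\langle Q,Q'\rangle\le C2^{-(k+l)(2-\rho)/4}$. By H\"older's inequality, the $\ell^{\rho'}$ norm of these increments is at most $C2^{(k+l)(1/\rho'-1/2-(2-\rho)/8)}$. This is summable in $k,l$ when $\rho'$ is close enough to $2$.
\end{proof}

From now on $\rho<2$ is such that all entries of $R$ have finite $\rho$-variation. The next construction is the dyadic one of Lyons and Victoir \cite{LV}.

\begin{lem}\label{lem:exist}
A mean second level exists.
\end{lem}

\begin{proof}
Fix $q\in(\rho,2)$. By Lemma~\ref{lem:clock} we may assume that $T=1$ and $\eta_R(I)\le C|I|^{1/q}$. Put $B_{[0,1]}=0$. If a dyadic interval $I$ has halves $I'<I''$, put $B_{I'}=B_{I''}=\frac12(B_I-R(I'\times I''))$. Since $q>1$, induction gives $|B_I|\le C|I|^{1/q}$.

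For dyadic rationals $s<t$, let $B_{st}=\sum_IB_I+\sum_{I<J}R(I\times J)$, summed over the intervals of $\cD_k$ in $[s,t]$. This does not depend on $k$ for large $k$, and it satisfies \eqref{eq:chen}. Write $[s,t]$ as a union of dyadic intervals $K_i$, at most two of each length. Then
\[
|B_{st}|\le\sum_i\big(|B_{K_i}|+\eta_R(K_i)\big)\le C(t-s)^{1/q}.
\]
So $B$ extends continuously, by \eqref{eq:chen}. Take $A_{st}=\frac12(B_{st}-B_{st}^\top)+\frac12R([s,t]^2)$.
\end{proof}

\begin{lem}\label{lem:Lambda}
If $A$ is continuous and satisfies \eqref{eq:chen}, then $V_q(\Lambda)\le C_{\rho,q}(V_\rho(R)+\|A\|_q)$ for $q>\rho$.
\end{lem}

\begin{proof}
Consider a grid $\pi\times\pi'$. By \eqref{eq:Lambda}, the rectangles whose sides do not overlap are controlled by $V_\rho(R)$. Suppose that $K=I\cap J$ has positive length. Let $I_-$ be the part of $I$ to the left of $K$, and $J_+$ the part of $J$ to the right of $K$. Then
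\begin{equation}\label{eq:overlap}
\Lambda(I\times J)=A_K+\Lambda(K\times J_+)+\Lambda(I_-\times J).
\end{equation}
The last two terms are bounded by $\eta_R(K)$ and $\eta_R(J)$. The intervals $K$ do not overlap, and for each $J$ at most one $I$ has $I_-\neq\varnothing$. Now use Lemma~\ref{lem:clock}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Fix $A$, and increase $\rho<2$ so that $\|A\|_\rho<\infty$. No constraint in $G_P$ joins the two elements of a pair. So $(G_P,P)$ is admissible when all exponents equal a common $q\in(\rho,2)$. By Lemma~\ref{lem:Lambda} and Proposition~\ref{prop:ker}, the kernels exist and represent elements of $\cH^{\otimes m}$. Let $S^w_{st}$ be the random variable whose chaos projections are the right-hand sides of \eqref{eq:main2}. Its first level is $X_{st}$, and the mean of its second level is $\Lambda([s,t]^2)=A_{st}$.

\emph{Convergence of approximations.} Let $a^\ell$ be a deterministic piecewise linear path in $\R^d\otimes\R^d$, and let $S^\ell$ solve
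\[
\dd S^\ell_{st}=S^\ell_{st}\otimes(\dd X^\ell_t+\dd a^\ell_t),\qquad S^\ell_{ss}=1,
\]
in the tensor algebra. The mean $A^\ell$ of its second level satisfies \eqref{eq:chen} with $R^\ell$. The associated function $\Lambda^\ell$ is the measure
\[
\one_{u<v}R^\ell(\dd u,\dd v)+\delta_v(\dd u)\,\dd a^\ell_v.
\]
Expanding $S^\ell$ in iterated integrals and using \eqref{eq:wick}, we obtain \eqref{eq:approx} for $S^{\ell,w}_{st}$, without the factor $1/w!$ and with $G_P$ and $\Lambda^\ell$ in place of $G_w$ and $R^\ell$. Indeed, for a pair $\{i,i+1\}$ the first term of $\Lambda^\ell$ supplies the omitted inequality, and the second supplies the integrals against $\dd a^\ell$. For any other pair $\{i<j\}$, the constraints and the supports force $u_i<u_j$, and there $\Lambda^\ell=R^\ell$.

Suppose that $A^\ell\to A$ uniformly, with $\|A^\ell\|_q$ bounded for some $q\in(\rho,2)$. Then $\Lambda^\ell$ approximates $\Lambda$ by Lemma~\ref{lem:Lambda}, and Proposition~\ref{prop:ker} gives $S^{\ell,w}_{st}\to S^w_{st}$ in $L^2$. With $a^\ell=0$, this proves the first claim of (iii), once $S$ is identified below as a signature. If $R^{\alpha\beta}=R^{\beta\alpha}$, every entry of $R^\ell$ is a symmetric function. Then $A^\ell_{st}=\frac12R^\ell([s,t]^2)$ and $\|A^\ell\|_\rho\le CV_\rho(R)$, which gives the second claim.

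\emph{Algebraic relations.} For general $A$, interpolate $X$ along $\pi_\ell$. Give $a^\ell$ the antisymmetric increments $A_I-\frac12R(I\times I)$ on the cells $I\in\pi_\ell$. Then $A^\ell=A$ on cells, and hence between any two partition points by \eqref{eq:chen}. If $K$ lies in a cell $I$, then
\[
|A^\ell_K|\le\frac{|K|}{|I|}\big(|A_I|+|R(I\times I)|\big).
\]
Any interval $K$ splits into $K_1<K_2<K_3$, where $K_2$ is a union of cells and $K_1,K_3$ each lie in a cell. By \eqref{eq:chen},
\[
|A^\ell_K-A^\ell_{K_1}-A_{K_2}-A^\ell_{K_3}|\le\eta_{R^\ell}(K_1)+\eta_{R^\ell}(K_3).
\]
These bounds show that $A^\ell\to A$ uniformly and, with Lemma~\ref{lem:clock}(a), that $\|A^\ell\|_q$ is bounded. So $S^\ell\to S$. Since $a^\ell$ is antisymmetric, $S^\ell$ is group-like, and it satisfies Chen's identity. Both properties pass to $S$, almost surely for fixed times.

\emph{Regularity.} Fix $\rho<q'<q<2$. Let $\omega(s,t)$ be the sum of $V_q(F|_{[s,t]^2})^q$ over the entries $F$ of $R$ and $\Lambda$. It is superadditive, because grids on consecutive diagonal squares can be concatenated. Also $t\mapsto\omega(0,t)$ is continuous, by \eqref{eq:interp} with the exponents $q'<q$. Proposition~\ref{prop:ker}(c) gives $\|S^w_{st}\|_{L^2}\le C\omega(s,t)^{n/(2q)}$, and by hypercontractivity the same bound holds in every $L^r$.

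Change time by $t+\omega(0,t)$, and apply Kolmogorov's criterion in the step-$N$ free nilpotent group \cite[App.~A]{FVb}. For every $N$ and $p>2q$, the truncation of $S$ at level $N$ then has a modification of finite $p$-variation. Choosing $p<4$, we obtain a weakly geometric $p$-rough path $\mathbf X^A$, which is geometric for any larger exponent. Its signature is $S$, by uniqueness in Lyons's extension theorem \cite[Thm.~9.5]{FVb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fbm}]
The covariance of fBm has finite $\rho$-variation for $\rho=\max(1,1/(2H))$: see \cite[Prop.~15.5]{FVb} for $H\le1/2$, while for $H>1/2$ it is a positive measure. So the first claim follows from Theorem~\ref{thm:main}(i).

Suppose now that $\alpha=\gamma_i\ne\gamma_{i+1}=\beta$ and $H_\alpha+H_\beta\le1/2$. The Carbery--Wright inequality \cite{CW} states that a nonzero polynomial $Q$ of degree at most $n$ in Gaussian variables satisfies $\mathbb P(|Q|\le\eps\|Q\|_{L^2})\le C_n\eps^{1/n}$. It therefore suffices to show that the $L^2$ norms tend to infinity. We do so for the top chaos, which is $\delta^nf_\ell$ with
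\[
f_\ell=\sum_{I_1,\dots,I_n\in\pi_\ell}c(I_1,\dots,I_n)\,\one^{\gamma_1}_{I_1}\otimes\dots\otimes\one^{\gamma_n}_{I_n}.
\]
Here $c$ is the proportion of the box $I_1\times\dots\times I_n$ that lies in the simplex over $[s,t]$.

For a step function $f$ and a single fBm, the squared norm of $f$ in $\cH$ is a multiple of $\int|\hat f(\xi)|^2|\xi|^{1-2H}\dd\xi$. So $f\mapsto\int fh$ is a bounded functional for every smooth compactly supported $h$. For $H<1/2$ the squared norm also equals
\begin{equation}\label{eq:gagliardo}
\frac{H(1-2H)}2\int_{\R^2}|f(u)-f(u')|^2|u-u'|^{2H-2}\,\dd u\,\dd u'.
\end{equation}
Both identities are checked on indicators of intervals, whose values determine a quadratic form on step functions.

Choose disjoint closed intervals $K_1<\dots<K_{i-1}<K<K_{i+2}<\dots<K_n$ in $(s,t)$, and smooth functions $h_j$ supported in $K_j$ with integral $1$. Start from the tensor $n!\,\mathrm{Sym}f_\ell$. In each slot $j\ne i,i+1$, take the $\gamma_j$-component and integrate it against $h_j$. In slots $i$ and $i+1$, take the components $\alpha$ and $\beta$. The result is a step function $g_\ell(u,v)$, whose tensor norm is at most $C\|\delta^nf_\ell\|_{L^2}$.

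For $u,v\in K$ and fine meshes, only the identity permutation contributes to $g_\ell(u,v)$. The ordering of the intervals excludes all others except the transposition of $i$ and $i+1$, which is excluded because $\alpha\neq\beta$. Hence $g_\ell\to\one_{u<v}$ off the diagonal of $K^2$. The rectangular increment of $\one_{u<v}$ over $[u,u']\times[v,v']$ is $1$ when $u<v<u'<v'$. Since $H_\alpha,H_\beta<1/2$, we may use \eqref{eq:gagliardo} in both variables, and Fatou's lemma gives
\[
\liminf_\ell\|g_\ell\|^2\ge c\int_{\{u<v<u'<v'\}\cap K^4}(u'-u)^{2H_\alpha-2}(v'-v)^{2H_\beta-2}\ge c'\int_0^{|K|/2}r^{2H_\alpha+2H_\beta-2}\,\dd r=\infty.\qedhere
\]
\end{proof}

For stationary increments, the following estimate takes the place of Proposition~\ref{prop:young}.

\begin{lem}[Integration by parts]\label{lem:ibp}
Let $P\in\cP^n_0$ and $G\subset[n]^2$. Let $K_i\subset[0,T]$ be intervals, and let the $g_e$ be smooth odd functions. Then
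\[
\Big|\int_{K_1\times\dots\times K_n}\prod_{(i,j)\in G}\one_{u_i<u_j}\prod_{e=\{i<j\}\in P}g_e'(u_i-u_j)\,\dd u\Big|\le C_{n,T}\prod_e\|g_e\|_{L^2[-T,T]}.
\]
More precisely, the integral is a signed sum of boundedly many integrals, in $n/2$ variables, of products of the $g_e$. Each of these obeys the same bound with $|g_e|$ in place of $g_e$.
\end{lem}

\begin{proof}
Call the endpoints of the $K_i$ \emph{anchors}. Up to a null set, the domain is a union of boundedly many \emph{chambers}, each specified by a total ordering of the variables and anchors. A facet of a chamber is a chamber in one variable fewer, obtained by identifying a variable with one of its neighbours in the ordering.

Consider integrals over a chamber of $\prod_eh_e(y_e-y_e')$, where $h_e\in\{g_e,g_e'\}$ and $y_e,y_e'$ are variables or anchors. Form a multigraph whose vertices are the variables and one \emph{root}, standing for all the anchors. It has an edge $y_ey_e'$ for each $e$, called \emph{primed} if $h_e=g_e'$. We maintain the property that each connected component is one of the following:
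\begin{itemize}
\item[(1)] a tree without the root, with exactly one primed edge;
\item[(2)] a tree containing the root, with no primed edge;
\item[(3)] a graph with exactly one cycle, without the root and with no primed edge.
\end{itemize}
This holds initially.

Suppose that $e$ is primed. Deleting it splits its tree in two; let $U$ be the vertex set of the part containing $y_e$. The derivative $\sum_{y\in U}\partial_y$ sends $g_e(y_e-y_e')$ to $g'_e(y_e-y_e')$ and annihilates every other factor. By the divergence theorem, the integral is a signed sum of integrals over facets, with $g'_e$ replaced by $g_e$. The facets that occur identify a vertex in $U$ with a vertex outside $U$. If the latter lies in the same tree, the new component has type (3). Otherwise two components merge, and the result has the type of the other component. So the property is preserved.

After $n/2$ steps there are $n/2$ variables and no primed edges. Terms containing a loop vanish, since $g_e(0)=0$, and we discard them. In the others, take absolute values and let every variable range over $[0,T]$. Integrating out a leaf other than the root costs $\|g_e\|_{L^1}$. After all leaves are removed, only the root and cycles of length at least two remain. In each cycle, integrate one variable by Cauchy--Schwarz, at the cost of two $L^2$ norms. What is left is a path, which is again integrated leaf by leaf, the last variable contributing a factor $T$.
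\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
(i) By stationarity we may assume $[s,t]\subset[0,T]$. Put $g^\alpha=\frac12(\sigma^2_\alpha)'$ and $g^\alpha_{\eps\eps'}=g^\alpha*\varphi_\eps*\varphi_{\eps'}$. The latter functions are smooth and odd, they tend to $g^\alpha$ in $L^2_{\rm loc}$, and
\[
\E[\dot X^{\eps,\alpha}_u\dot X^{\eps',\alpha}_v]=(g^\alpha_{\eps\eps'})'(u-v).
\]
Apply Lemma~\ref{lem:ibp} with the intervals $K_i(v)$ from the proof of Proposition~\ref{prop:ker}. By multilinearity, the kernels of $X^\eps$ converge uniformly in $v$, and their limits have the stated form.

Next form $\cK(\mu,\nu)$ as in that proof, with one mollification parameter for the paired variables and another for the unpaired ones. By Lemma~\ref{lem:ibp}, the inner products \eqref{eq:double} converge as all four parameters tend to $0$. So $\cK(\mu,\nu)$ has a joint limit. Letting the first parameter tend to $0$ first shows that the limiting kernel represents this limit. Taking the two parameters equal and using \eqref{eq:approx} gives the convergence and \eqref{eq:main1}.

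(ii) Put $\psi(h)=\frac12\E(X^{\eps,\alpha}_{0h})^2$ and $g=\psi'$. Since $\psi\to\frac12\sigma_\alpha^2$ locally uniformly, $M=\sup_{\eps\le1}\sup_{[0,T]}\psi$ is finite. By independence and integration by parts,
\begin{align*}
\E\big(\cS(X^\eps)^{\alpha\beta}_{0T}\big)^2
&=\int_{[0,T]^2}\big(\psi(u)+\psi(v)-\psi(u-v)\big)g'(u-v)\,\dd u\,\dd v\\
&=2\int_0^T(T-h)g(h)^2\,\dd h+2\int_0^T\psi(T-h)g(h)\,\dd h.
\end{align*}
A further integration by parts, on $[T/2,T]$, shows that the last integral equals $2\int_0^{T/2}\psi(T-h)g(h)\,\dd h-\psi(T/2)^2$. Hence the second moment is at least
\[
T\int_0^{T/2}g^2-4M\int_0^{T/2}|g|-2M^2.
\]
If it is bounded along a sequence $\eps\to0$, then so is $\|g\|_{L^2[0,T/2]}$, and therefore $\sigma_\alpha^2\in W^{1,2}(-T/2,T/2)$. By Chen's identity and stationarity, a bound on $[0,T]$ implies one on $[0,2T]$ along the same sequence. So $T$ may be taken arbitrarily large.
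\end{proof}

\section*{Conclusions and open questions}

The chaos expansion of the signature holds throughout the class of Friz and Victoir, and also for correlated components. Its range of validity is now known exactly for independent fBms, word by word, and for i.i.d.\ components with stationary increments.

We have not obtained a necessary and sufficient condition for an arbitrary covariance with $1/\rho_\alpha+1/\rho_\beta=1$. Theorem~\ref{thm:stat} concerns mollifications only, and it makes no claim about the pathwise regularity of the limit in the critical case. Finally, we do not treat correlated components when one of them has $\rho_\alpha\ge2$.

\appendix
\section{Agreement with the formula of Cass and Ferrucci}\label{app}

\begin{prop}\label{prop:smooth}
In the setting of Theorem~\ref{thm:main}(ii), suppose that $A_{uv}=\int_u^vk(u,r)\,\dd r$. Assume that $k$ and $\partial_1k$ are continuous on $\{0<u<v<T\}$, and that for some $H\in(1/4,1/2)$
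\[
|k(u,v)|\le C(v-u)^{2H-1},\qquad|\partial_1k(u,v)|\le C(v-u)^{2H-2}.
\]
Then, for increasing values in $(s,t)$ of the unpaired variables,
\begin{equation}\label{eq:leb}
P^{w,A}_{st}=\int\prod_{\substack{\{i,j\}\in P\\ j>i+1}}(-\partial_1k^{\gamma_i\gamma_j})(u_i,u_j)\,\dd u_i\,\dd u_j\prod_{\{h,h+1\}\in P}k^{\gamma_h\gamma_{h+1}}(u_{h-1},u_{h+1})\,\dd u_{h+1}.
\end{equation}
Here $u_0=s$, $k(0,v)$ means $k(0+,v)$, and the integral is over the region where all the variables present increase in $(s,t)$. It converges absolutely.
\end{prop}

\begin{proof}
On $[s,t]^2$ consider the measures
\[
\mu^\eps=\one_{v>s+\eps}\big[-\partial_1k(u,v)\one_{u<v-\eps}\,\dd u+k(v-\eps,v)\,\delta_v(\dd u)\big]\dd v.
\]
For $s\le a<v$ we have $\mu^\eps((a,v]\times\dd v)=k^\eps(a,v)\,\dd v$, where
\[
k^\eps(a,v)=\one_{v>s+\eps}\,k(\min(a,v-\eps),v),\qquad|k^\eps(a,v)|\le C(v-a)^{2H-1}.
\]
So $A^\eps_I=\mu^\eps(I\times I)$ satisfies $|A^\eps_I|\le C|I|^{2H}$ and $|A_I^\eps-A_I|\le C\eps^{2H}$. Since $\mu^\eps$ is supported in $\{u\le v\}$, it follows that $\|\mu^\eps-\Lambda|_{[s,t]^2}\|_\infty\to0$.

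For $I<J$, the total variation of $\mu^\eps$ on $I\times J$ is at most $C\min(|I|,|J|)^{2H}$. In any grid, the rectangles $I\times J$ with $I<J$ and $J$ fixed thus have total absolute mass at most $C|J|^{2H}$. The overlapping rectangles are handled by \eqref{eq:overlap}. Hence
\begin{equation}\label{eq:varbound}
\sup_\eps V_{1/(2H)}(\mu^\eps)<\infty,
\end{equation}
and Proposition~\ref{prop:ker}(a) gives $P^{w,A}_{st}(v)=\lim_\eps\cI_{G_P,P}(\mu^\eps;v)$.

In this integral, the diagonal part of $\mu^\eps$ does not contribute for non-consecutive pairs. For a pair $\{h,h+1\}$, the only constraint on $u_h$ is $u_{h-1}<u_h$, and integrating $u_h$ out gives $k^\eps(u_{h-1},u_{h+1})\one_{u_{h-1}<u_{h+1}}$. The resulting integrands converge pointwise to that of \eqref{eq:leb}. They are dominated by a multiple of the absolute value of the integrand of \eqref{eq:leb} for the model function $k(u,v)=(v-u)^{2H-1}$. For the model function, the approximating integrands have constant sign, and their integrals are bounded by \eqref{eq:varbound} and Proposition~\ref{prop:young}. By Fatou's lemma the dominating function is integrable. Dominated convergence finishes the proof.
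\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Take $A_{uv}=\frac12R([u,v]^2)$. Then $k=\partial_vA_{uv}$ is diagonal, with
\[
k^{\alpha\alpha}(u,v)=\tfrac12\tfrac{\dd}{\dd v}R^{\alpha\alpha}(v,v)-\partial_2R^{\alpha\alpha}(u,v),\qquad-\partial_1k=\partial_{12}R.
\]
The bounds in Proposition~\ref{prop:smooth} hold for any $H\in(1/4,1/2)$ with $H\le\min_\alpha H_\alpha$. The proof of \eqref{eq:varbound} used only these bounds, so $V_{1/(2H)}(\Lambda)<\infty$. Since $R(I\times J)=\Lambda(I\times J)+\Lambda(J\times I)$, also $V_{1/(2H)}(R)<\infty$. Theorem~\ref{thm:main}(ii) and (iii) therefore apply. The kernels vanish when the unpaired variables are out of order, and otherwise they are given a.e.\ by \eqref{eq:leb}, which is the integral attached to $P$ in \cite{CF}. By Proposition~\ref{prop:ker}(a) they are bounded and a.e.\ continuous, so they are also Wiener integrands in the sense of \cite{CF}.
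\end{proof}

\end{document}
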